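\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\begin{document}

\title[Invariants of Points on the Line]{Integral Presentation of the Ring of Invariants of Points on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

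\begin{abstract}
 We determine, over the integers, the relations between the projective invariants of weighted ordered points on the line. Simple binomial quadrics generate all of them, unless every weight is equal to one. In that case a single Segre cubic completes the list and, from eight points on, it is needed exactly in characteristic three. In particular, the presentation of Howard, Millson, Snowden, and Vakil holds over $\Z[1/6]$, as they expected.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a presentation, over $\Z$, of the ring of invariants of $r$ ordered points on the projective line. Let us fix a \textit{weight} $\bw = (w_1,\ldots,w_r)$, meaning a sequence of positive integers whose sum $n$ is even (a sequence with odd sum should be doubled). We denote by $R_\bw$ the homogeneous coordinate ring of the quotient $(\PP^1)^r /\!/ \SL_2$ for the linearization determined by $\bw$. Kempe proved in 1894 that $R_\bw$ is generated by its degree one part $V_\bw$ \cite{K94}, and our object of study is the \textit{ideal of relations}
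\[
 I_\bw := \ker \left( \Sym V_\bw \to R_\bw \right).
\]
Since $R_\bw$ is a free abelian group whose formation commutes with base change, generators of $I_\bw$ provide equations for the quotient in all characteristics at once.

Kempe's description of $R_\bw$ is diagrammatic. If $(x_a,y_a)$ are coordinates of the $a$th point, then every directed graph $\Gamma$ with vertices $1,\ldots,r$ determines the invariant
\[
 X_\Gamma := \prod_{a \to b} [ab], \qquad [ab] := x_a y_b - x_b y_a,
\]
where the product runs over the edges of $\Gamma$. The degree $k$ part of $R_\bw$ is spanned by the graphs of multidegree $k\bw$. When $\Gamma$ has multidegree $\bw$, we write $Y_\Gamma$ for $X_\Gamma$ viewed as a generator of $\Sym V_\bw$. Relations arise whenever a graph can be split in two different ways. Denoting unions of graphs by juxtaposition, the \textit{simple binomial relations} are
\begin{equation}\label{E:simple}
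 Y_{\Gamma \Delta} Y_{\Gamma' \Delta'} - Y_{\Gamma \Delta'} Y_{\Gamma' \Delta},
\end{equation}
where $\Delta$ and $\Delta'$ are perfect matchings of the same four vertices. They generate an ideal $Q_\bw \subset I_\bw$. For the weight $1^n := (1,\ldots,1)$, relation~\eqref{E:simple} is called \textit{simplest} if $\Gamma\Gamma'$ consists of one $4$-cycle and of doubled edges. The same weight also admits the \textit{Segre cubics}
\begin{equation}\label{E:segre}
 \varsigma := \prod_{\theta \text{ even}} Y_{M_\theta} - \prod_{\theta \text{ odd}} Y_{M_\theta}.
\end{equation}
Here $a_1,a_2,a_3,b_1,b_2,b_3$ are distinct vertices, $\theta$ is a permutation of $\{1,2,3\}$, and $M_\theta$ consists of the edges $a_i \to b_{\theta(i)}$ together with a fixed perfect matching of the other $n-6$ vertices.

The ideal $I_\bw$ was investigated in a series of papers by Howard, Millson, Snowden, and Vakil, who asked in \cite{HMSV06} whether it is generated by simple binomial relations for $\bw \neq 1^6$. In \cite{HMSV09}, they proved that it is generated in degree at most four, and by quadrics if all the $w_i$ are even. In the latter case, Hering and Howard later found a quadratic Gr\"obner basis \cite{HH12}. Over $\Q$, the question was answered in \cite{HMSV12a}: for $n \neq 6$, the simplest binomial relations already generate $I_{1^n}$. The proof breaks graphs into small connected components, and then runs an induction starting from $8$, $10$, and $12$ points. Both steps introduce denominators. In \cite{HMSV12b}, the result is extended to $\Z[1/12!]$, and it is suggested that it should hold over $\Z[1/6]$. For $n = 8$, a computer calculation shows that quadrics suffice over $\Z[1/3]$, while a cubic is needed in characteristic three \cite{HMSV08}. To our knowledge, the primes $2$, $3$, $5$, $7$, and $11$ have remained open for general $n$. Our main result covers all primes and all weights.

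\begin{theorem}\label{T:main}
 The following statements hold over $\Z$.
 \begin{enumerate}
  \item If $\bw \neq 1^n$, then $I_\bw = Q_\bw$.
  \item If $\bw = 1^n$ with $n \geqs 6$, then $I_\bw$ is generated by $Q_\bw$ together with any one Segre cubic.
  \item If $\bw = 1^n$ with $n \geqs 8$, then $I_\bw / Q_\bw$ vanishes in degrees $k \leqs 2$, and is isomorphic to $\Z/3\Z$ in every degree $k \geqs 3$.
 \end{enumerate}
\end{theorem}

For the remaining weights $1^2$ and $1^4$ there are no relations. Thus, over a field, the ideal of relations fails to be generated by quadrics in exactly two cases: when $\bw = 1^6$, and when $\bw = 1^n$ with $n \geqs 8$ in characteristic three. We also obtain the statement expected in \cite{HMSV12b}.

\begin{corollary}\label{C:simplest}
 For every even $n \neq 6$, the simplest binomial relations generate $I_{1^n}$ over $\Z[1/6]$.
\end{corollary}

The proofs involve neither computer calculations nor an induction on the number of points, and so they also yield a short new proof of the theorem over $\Q$.

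\subsection*{Structure of the paper}

In Section~\ref{S:graphs}, we collect the classical facts we rely on, and we introduce a sign homomorphism with values in $\F_3$. In Section~\ref{S:quadratic}, we prove that simple binomial relations span all quadratic relations over $\Z$. We avoid denominators by merging cycles instead of breaking them. In Section~\ref{S:toric}, we go through the toric degeneration of \cite{HMSV12a}, which reduces the problem to a family of generalized Segre cubics. In Section~\ref{S:cubic}, which contains the main new argument, we show that modulo quadrics all these cubics are multiples of a single one, and that the latter has order three if $n \geqs 8$. Theorem~\ref{T:main} is deduced in Section~\ref{S:proof}, and Corollary~\ref{C:simplest} in Section~\ref{S:simplest}. We do not decide whether, in characteristic two, the simple binomial relations can be replaced by the simplest ones.

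\section{Graphs and invariants}\label{S:graphs}

In this section we fix our conventions and recall some standard results. All graphs are directed and without loops, multiple edges are allowed, and \textit{matching} always means perfect matching. The invariants $X_\Gamma$ satisfy the sign relation $[ab] = -[ba]$ and the Pl\"ucker relation
\begin{equation}\label{E:plucker}
 [ac][bd] = [ab][cd] + [ad][bc].
\end{equation}
In statements which hold up to sign, we leave directions of edges unspecified. Two edges \textit{cross} if they are of the form $ac$ and $bd$ with $a < b < c < d$.

\begin{theorem}\label{T:classical}
 The following statements hold over $\Z$.
 \begin{enumerate}
  \item The elements $X_\Gamma$, for $\Gamma$ a non-crossing graph with increasing edges, form a basis of the ring of $\SL_2$-invariants of $\Z[x_a,y_a]$. Every $X_\Gamma$ is expressed in this basis by applying equation~\eqref{E:plucker} to crossings finitely many times. In particular, sign and Pl\"ucker relations generate all linear relations between the $X_\Gamma$.
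  \item The ring $R_\bw$ is generated by $V_\bw$.
  \item If $L^+$ and $L^-$ are disjoint sets of vertices, then the kernel of the substitution $z_{ab} \mapsto [ab]$, defined on $\Z[z_{ab} \mid a \in L^+, b \in L^-]$, is generated by the $3 \times 3$ minors of the matrix $(z_{ab})$.
 \end{enumerate}
\end{theorem}

The first two statements go back to Kempe \cite{K94}, see \cite{DP76} and \cite[Section~2]{HMSV12a} for integral versions. The third one is the second fundamental theorem for $\mathrm{GL}_2$, which was proved over $\Z$ in \cite{DP76}.

Next, suppose every vertex is given a sign. We say an edge is \textit{positive} or \textit{negative} if both of its endpoints are, and \textit{neutral} otherwise. The following observation comes from the proof of Kempe's theorem given in \cite{HMSV06}.

\begin{lemma}\label{L:neutral}
 Every $X_\Gamma$ is an integral combination of elements $X_{\Gamma'}$ of the same multidegree, where $\Gamma'$ contains all the neutral edges of $\Gamma$, and does not contain both a positive and a negative edge.
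\end{lemma}

\begin{proof}
 The Pl\"ucker relation replaces a positive and a negative edge by two neutral edges in each of its other two terms. We repeat this as long as possible.
\end{proof}

Notice that, if $\Gamma$ is regular and there are as many positive as negative vertices, then all the edges of the graphs $\Gamma'$ are neutral.

Until Section~\ref{S:proof}, we only consider the weight $1^n$, and we drop it from the notation. We set $n = 2m$ and $L := \{1,\ldots,n\}$, and we denote by
\[
 \pi : B := (\Sym V)/Q \to R
\]
the natural surjection of graded rings, whose kernel is $I/Q$. We keep writing $Y_M$ for the class in $B$ of a matching $M$ of $L$. If $M$ has edges $c_1 \to c_2, \ldots, c_{n-1} \to c_n$, then we denote by $\varepsilon(M)$ the sign of the permutation $(c_1,\ldots,c_n)$, which does not depend on the order of the edges.

\begin{lemma}\label{L:phi}
 There exists a ring homomorphism $\varphi : B \to \F_3$ satisfying $\varphi(Y_M) = \varepsilon(M)$. Furthermore, $\varphi(\varsigma) \neq 0$ for every Segre cubic $\varsigma$.
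\end{lemma}

\begin{proof}
 The map $\varepsilon$ respects the sign relation, and it turns equation~\eqref{E:plucker} into $-1 = 1 + 1$, which holds in $\F_3$. Hence it is linear on $V$. It annihilates relation~\eqref{E:simple}, because $\varepsilon(\Gamma\Delta)/\varepsilon(\Gamma\Delta')$ is independent of $\Gamma$. Finally, in equation~\eqref{E:segre} we have $\varepsilon(M_\theta) = \varepsilon(M_{\mathrm{id}}) \sgn \theta$, so that $\varphi(\varsigma) = 2 \varepsilon(M_{\mathrm{id}})$.
\end{proof}

\section{Quadratic relations}\label{S:quadratic}

In this section we compute the degree two part of $I$.

\begin{proposition}\label{P:quadratic}
 The map $\pi : B_2 \to R_2$ is an isomorphism.
\end{proposition}

We first need some notation. A \textit{bicolored graph} on a subset $U \subset L$ is a pair formed by a red and a blue matching of $U$. It is a disjoint union of even cycles, and it determines an element of $V_U \otimes V_U$, where $V_U$ is the span of the invariants of matchings of $U$. If $U = L$, it also determines an element of $B_2$. A bar will denote the exchange of the two colors.

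A \textit{word} is a sequence of distinct elements of $L$, regarded as a monomial of the free associative ring on $L$. We denote by $*$ the anti-automorphism of this ring given by $c^* = -c$ for every $c \in L$, and we set
\[
 \tau(v) := v + v^*.
\]
Then, for every letter $c$, we have
\begin{equation}\label{E:commutator}
 c \, \tau(v) - \tau(v) \, c = \tau(cv) - \tau(vc).
\end{equation}
If $v = c_1 \cdots c_{2l}$ is a non-empty word of even length, we denote by $(v)$ the bicolored cycle with edges $c_j \to c_{j+1}$, for $j$ modulo $2l$, colored red if $j$ is odd and blue if $j$ is even. We extend this notation linearly. We have $(v^*) = (v)$, and rotating $v$ by one letter turns $(v)$ into $\overline{(v)}$. If both $v$ and $w'w''$ are non-empty words of even length, with no letter in common, then
\begin{equation}\label{E:merge}
 (w' \tau(v) w'') =
 \begin{cases}
  (w'w'') \, (v) & \text{if $w'$ has even length}, \\
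  (w'w'') \, \overline{(v)} & \text{if $w'$ has odd length}.
 \end{cases}
\end{equation}
Indeed, let $c$ and $d$ be the first and the last letter of $v$, and let $b$ and $a$ be the letters which precede and follow $v$ in the cycle $(w'vw'')$. The edges $b \to c$ and $d \to a$ have the same color, and reversing $v$ reverses an odd number of edges, so equation~\eqref{E:merge} is the Pl\"ucker relation $[bc][da] - [bd][ca] = [ba][dc]$.

This notation imitates the classical trace calculus for traceless $2 \times 2$ matrices, where $v^*$ is the adjugate of $v$ and $\tau(v)$ is a scalar. Our next step is to show that simple binomial relations are enough to make $\tau(v)$ central. Let $f$ be a linear combination of words having the same set of letters. We write $f \sim 0$ if $(w'fw'') \, \Theta = 0$ in $B_2$ for all words $w', w''$ and all bicolored graphs $\Theta$ for which the left-hand side is a combination of bicolored graphs on $L$. This property is preserved when $f$ is multiplied on either side by new letters.

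\begin{lemma}\label{L:central}
 For every non-empty word $v$ and every letter $c$ not occurring in $v$, we have $c \, \tau(v) \sim \tau(v) \, c$.
\end{lemma}

\begin{proof}
 We argue by induction on the length $l$ of $v$. If $l = 1$, then $\tau(v) = 0$. If $l = 2$, then $\overline{(v)} = (v)$, and we apply equation~\eqref{E:merge}. If $l = 3$, we insert the right-hand side of equation~\eqref{E:commutator} between $w'$ and $w''$. The result is
 \[
  \pm (w'w'') \left( (cv) - \overline{(cv)} \right) \Theta
  \qquad \text{or} \qquad
  2 \left( (cv) - \overline{(cv)} \right) \Theta,
 \]
 according to whether $w'w''$ is non-empty or empty. Since $(cv)$ is a $4$-cycle, both expressions are multiples of a simple binomial relation.

 Suppose now $l \geqs 4$. If $u$ and $u'$ are disjoint non-empty words of length less than $l$, then the induction hypothesis gives
 \[
  \tau(uu') - \tau(u'u) = [u,u'] - [\tau(u) - u, \tau(u') - u'] \sim 0,
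 \]
 where brackets with a comma denote commutators. Therefore, up to $\sim$, the value of $\tau$ on a word of length $l+1$ is invariant under rotation by two letters, and also under rotation by three letters. It is then invariant under rotation by one letter, and we conclude using equation~\eqref{E:commutator}.
\end{proof}

\begin{lemma}\label{L:colors}
 The class in $B_2$ of a bicolored graph on $L$ depends only on the underlying directed graph.
\end{lemma}

\begin{proof}
 We need to show that colors can be exchanged along a single cycle $(v)$. If there is no other cycle, this is the commutativity of $B$. Otherwise, let us write the graph as $(cw)(v)\Theta$. Then equation~\eqref{E:merge} and Lemma~\ref{L:central} give
 \[
  (cw) \, (v) \, \Theta = (\tau(v) \, c w) \, \Theta = (c \, \tau(v) \, w) \, \Theta = (cw) \, \overline{(v)} \, \Theta. \qedhere
 \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:quadratic}]
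 Let us split $L$ into two sets $L^+$ and $L^-$ of cardinality $m$. Monomials in the variables $z_{ab}$ of Theorem~\ref{T:classical} correspond to bipartite graphs, and we denote by $T$ the span of the $2$-regular ones. Thanks to Lemma~\ref{L:colors}, we have a linear map $\beta : T \to B_2$ which colors a graph in any admissible way. It is surjective by Lemma~\ref{L:neutral}. Hence, by Theorem~\ref{T:classical}, it is enough to show that $\beta$ annihilates the product of a $3 \times 3$ minor with a monomial $\Gamma$, whenever this product lies in $T$.

 The six vertices of the minor have valence one in $\Gamma$, while the others have valence two. Thus $\Gamma$ consists of three paths and of a union $\Theta$ of even cycles. Suppose first that each path joins $L^+$ to $L^-$. Then we can color $\Gamma$ so that each path starts and ends with a red edge. In all six terms, the three edges coming from the minor are blue, and so the sum of the blue matchings already vanishes in $V$.

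 Otherwise, the paths are given by a word $w$ of even length running from $L^+$ to $L^-$, a word $u$ of odd length with both ends in $L^+$, and a word $v$ of odd length with both ends in $L^-$. Lemma~\ref{L:central} yields
 \[
  \tau(u) \tau(v) \sim u \, \tau(v) + \tau(v) \, u^* = \tau(u \, \tau(v)),
 \]
 and so, by equation~\eqref{E:merge}, we have
 \begin{equation}\label{E:minor}
  (w \, \tau(u) \tau(v)) \, \Theta - (w) \, (u \, \tau(v)) \, \Theta = 0
 \end{equation}
 in $B_2$. The left-hand side is a signed sum of six graphs, obtained by adding to $\Gamma$ each of the six bipartite matchings of the ends of the paths. If we apply $\pi$ and divide by $X_\Gamma$, we find a linear relation with coefficients $\pm 1$ between these six matchings. They span the group of multilinear invariants of six points, which has rank five, so this relation agrees with the minor up to a global sign. Therefore, equation~\eqref{E:minor} is the identity we were after.
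\end{proof}

For every $2$-regular graph $\Delta$ on $L$, possibly with odd cycles, we denote by $\langle \Delta \rangle \in B_2$ the preimage of $X_\Delta$. In particular, $Y_M Y_N = \langle MN \rangle$ for all matchings $M$ and $N$ of $L$.

\section{Toric degeneration}\label{S:toric}

In this section we exhibit a family of cubics which generates the kernel of $\pi$. Both the cubics and the method, a degeneration of the kind introduced by Speyer and Sturmfels \cite{SS04}, come from \cite{HMSV12a}, compare also with \cite{M08}. We give a complete argument, since we need the result over $\Z$ and in a specific form.

\begin{definition}\label{D:segre}
 A \textit{Segre datum} is a partition $L = U_1 \sqcup U_2 \sqcup U_3$ into non-empty sets of even cardinality, together with a matching $M_i$ of $U_i$ and a matching $N_i$ of $L \smallsetminus U_i$ for every $i$. Its \textit{cubic} is
 \begin{equation}\label{E:sigma}
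  \sigma := Y_{M_1N_1} Y_{M_2N_2} Y_{M_3N_3} - Y_{M_1M_2M_3} \langle N_1N_2N_3 \rangle \in B_3.
 \end{equation}
 A \textit{bridge} is an edge of some $N_i$ which joins two different parts, and the datum is \textit{thin} if every $N_i$ contains at most two bridges.
\end{definition}

The element $\sigma$ lies in $\ker \pi$, and it depends linearly on each of the six invariants $X_{M_i}$ and $X_{N_i}$.

\begin{proposition}\label{P:toric}
 The ideal $\ker \pi$ is generated by the cubics of thin Segre data.
\end{proposition}

For a $k$-regular graph $\Gamma$ on $L$, let $2h_i$ be the number of edges leaving $\{1,\ldots,2i\}$, and let $2l_i$ be the number of edges leaving $\{2i-1,2i\}$. The numbers $h_0,\ldots,h_m$ and $l_1,\ldots,l_m$ are non-negative integers satisfying
\begin{equation}\label{E:profile}
 h_0 = h_m = 0, \qquad l_i \leqs k, \qquad |h_i - h_{i-1}| \leqs l_i \leqs h_{i-1} + h_i.
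\end{equation}
Any such family of integers is called a \textit{$k$-profile}. We refer to $h_i$ as its $i$th \textit{height}, to $(h_{i-1},l_i,h_i)$ as its $i$th \textit{step}, and to $\sum h_i + \sum l_i$ as its \textit{level}. Profiles add up under union of graphs.

\begin{lemma}\label{L:leading}
 Every $k$-profile belongs to a unique non-crossing $k$-regular graph, up to directions. If $\Gamma$ is any $k$-regular graph, and $\Gamma_0$ is the non-crossing one with the same profile, then $X_\Gamma$ is equal to $\pm X_{\Gamma_0}$ plus a combination of non-crossing graphs of lower level.
\end{lemma}

\begin{proof}
 A profile prescribes $k - l_i$ edges inside the pair $\{2i-1,2i\}$, together with $l_i + h_{i-1} - h_i$ edges from this pair to smaller vertices, $l_i + h_i - h_{i-1}$ edges to larger vertices, and $h_{i-1} + h_i - l_i$ edges passing over it. These numbers are non-negative by~\eqref{E:profile}. Moving from left to right, there is exactly one way to draw such edges without crossings.

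 For the second claim, let us consider equation~\eqref{E:plucker} with $a<b<c<d$. The number of edges leaving an interval is the same for all three terms, unless the interval separates $\{a,b\}$ from $\{c,d\}$, or $\{b,c\}$ from $\{a,d\}$. This number drops only for the term $[ab][cd]$ in the first case, and only for the term $[ad][bc]$ in the second one. Among the intervals defining a profile, the second case occurs if and only if $\{b,c\}$ is one of the pairs $\{2i-1,2i\}$, and the first case occurs if and only if it is not. Thus one resolution of the crossing preserves the profile, while the other one lowers the level.
\end{proof}

The steps of a $1$-profile are of four types:
\[
 (h,1,h+1), \qquad (h+1,1,h), \qquad (h,0,h), \qquad (h,1,h) \text{ with } h \geqs 1.
\]
We say the first two are \textit{ascending} and \textit{descending}, and the last two are \textit{horizontal}.

\begin{lemma}\label{L:balance}
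 Every $2$-profile is the sum of two $1$-profiles whose $i$th heights differ by at most one for every $i$.
\end{lemma}

\begin{proof}
 Let $(h,l,h')$ be a step of a $2$-profile. We split $(1,2,1)$ as $(0,1,1) + (1,1,0)$. In all other cases, conditions~\eqref{E:profile} allow us to write
 \[
  (h,l,h') = \left( \lfloor h/2 \rfloor, l', \lfloor h'/2 \rfloor \right) + \left( \lceil h/2 \rceil, l'', \lceil h'/2 \rceil \right)
 \]
 with both summands in the above list. Each height is split in the same way by the two steps containing it, so the summands can be concatenated.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:toric}]
 Let $J \subset B$ be the ideal generated by the cubics of thin data. In this proof, a \textit{monomial} is a product of elements $Y_M$ with $M$ non-crossing. Up to sign, it is a multiset of $1$-profiles, and its profile is their sum. We say two monomials with the same degree and profile are \textit{equivalent} if they agree up to sign modulo $J$ and monomials of lower level. This relation is compatible with products. We claim that monomials with the same degree and profile are always equivalent. If this is the case, then, by induction on the level, $(B/J)_k$ is spanned by a family of monomials with distinct profiles. Their images in $R_k$ are linearly independent by Lemma~\ref{L:leading}, which implies $J = \ker \pi$.

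 Let us start with degree two. By Lemmas~\ref{L:leading} and \ref{L:balance}, and by induction on the level, every $2$-regular graph of level $\lambda$ is equal in $R_2$ to a combination of monomials of level at most $\lambda$. Using Lemma~\ref{L:leading} once more, together with Proposition~\ref{P:quadratic}, we obtain
 \begin{equation}\label{E:degree_two}
  \langle \Delta \rangle = \pm \mu + \text{monomials of lower level}
 \end{equation}
 for every $2$-regular graph $\Delta$ and every quadratic monomial $\mu$ with the same profile. This proves the claim in degree two.

 In arbitrary degree, suppose two factors of a monomial have $i$th heights which differ by at least two. Replacing them as in Lemma~\ref{L:balance} decreases the sum of the squares of all heights. Hence every monomial is equivalent to a \textit{balanced} one, in which this never happens. The multiset of $i$th heights of a balanced monomial is determined by its degree and profile. Moreover, if two factors have the same $i$th height, then we can exchange their portions after position $i$. Doing this from left to right, we see that two monomials are equivalent as soon as they have the same multiset of $i$th steps for every $i$.

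 It remains to modify the multiset of $i$th steps, for one value of $i$ at a time. We use the moves
 \begin{align}
  \{ (h,1,h+1), (h+1,1,h) \} &\leftrightarrow \{ (h,1,h), (h+1,1,h+1) \}, \label{E:move_a} \\
  \{ (h,1,h), (h+1,0,h+1) \} &\leftrightarrow \{ (h,0,h), (h+1,1,h+1) \}, \label{E:move_b} \\
  \{ (0,1,1), (1,0,1), (1,1,0) \} &\leftrightarrow \{ (0,0,0), (1,1,1), (1,1,1) \}, \label{E:move_c}
 \end{align}
 where $h \geqs 1$. They preserve initial and final heights, so the other steps of the factors involved can be reattached. Moves~\eqref{E:move_a} and \eqref{E:move_b} are equivalences, because they involve two factors. The three factors on the left of move~\eqref{E:move_c} are the matchings $M_1N_1$, $M_2N_2$, $M_3N_3$ of a thin datum with $U_1 = \{1,\ldots,2i-2\}$ and $U_2 = \{2i-1,2i\}$. Modulo $J$, their product is $Y_{M_1M_2M_3} \langle N_1N_2N_3 \rangle$. The matching $M_1M_2M_3$ is non-crossing, and its profile consists of the beginning of the first factor, the step $(0,0,0)$, and the end of the third factor. The profile of $N_1N_2N_3$ is then the sum of the two profiles obtained by attaching the remaining portions to the steps $(1,1,1)$. By equation~\eqref{E:degree_two}, move~\eqref{E:move_c} is an equivalence too.

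 Finally, let us check that these moves connect all multisets of steps with given initial heights in $\{h,h+1\}$, given final heights in $\{h',h'+1\}$, and given sum of middle entries. If $h \neq h'$, then one of the four combinations of an initial and a final height is impossible, so the multiplicities of the others are determined. Horizontal steps occur at one height at most, and so the multiset is unique. If $h = h' \geqs 1$, then we apply move~\eqref{E:move_a} until ascending or descending steps run out. The numbers of ascending steps, of descending steps, and of horizontal steps at each height are now determined, and move~\eqref{E:move_b} connects the remaining possibilities. If $h = h' = 0$, then the multiplicities of the five possible steps are affine functions of the number of ascending ones. This number therefore ranges over an interval, and move~\eqref{E:move_c} changes it by one.
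\end{proof}

\section{Cubic relations}\label{S:cubic}

In this section we evaluate the cubics of thin Segre data. We assume $n \geqs 6$, since otherwise there are none.

\begin{proposition}\label{P:cubic}
 There exists $s \in B_3 \cap \ker \pi$ with $\varphi(s) = 1$ such that the cubic of every thin Segre datum is an integral multiple of $s$. If $n \geqs 8$, then $3s = 0$, and $s Y_M = \pm s Y_{M'}$ for all matchings $M$ and $M'$ of $L$.
\end{proposition}

Let us consider a Segre datum, and let $\{i,j,l\} = \{1,2,3\}$. Every vertex of $U_i$ lies on one edge of $N_j$ and on one edge of $N_l$. Hence the edges of $N_jN_l$ which stay inside $U_i$ divide it into even cycles and paths, where a path can be a single vertex. We call these paths the \textit{strands} of $U_i$. Each strand is prolonged by two bridges. We say a strand is \textit{odd} if it has an odd number of vertices, or equivalently, if one of its bridges lies in $N_j$ and the other one in $N_l$.

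\begin{lemma}\label{L:vanishing}
 If one of the parts $U_i$ has no odd strand, then $\sigma = 0$.
\end{lemma}

\begin{proof}
 We can suppose $i = 1$. Let $W \subset U_1$ be the union of the strands whose bridges both lie in $N_2$, and let $W' := U_1 \smallsetminus W$. By hypothesis, no bridge of $N_2$ meets $W'$, and no bridge of $N_3$ meets $W$. Thus $N_2 = HH'$ and $N_3 = KK'$, where $H$, $H'$, $K$, and $K'$ are matchings of $W \cup U_3$, $W'$, $W$, and $W' \cup U_2$ respectively. Two applications of Proposition~\ref{P:quadratic} give
 \[
  Y_{M_1N_1} Y_{M_2HH'} Y_{M_3KK'} = Y_{M_1N_1} Y_{M_2M_3KH'} Y_{HK'} = Y_{M_1M_2M_3} Y_{N_1KH'} Y_{HK'},
 \]
 and the product of the last two factors is $\langle N_1N_2N_3 \rangle$.
\end{proof}

We say a thin datum is \textit{reduced} if every $U_i$ consists of two odd strands and nothing else. In this case, we give alternating signs $+,-,\ldots,-,+$ to the vertices of each strand.

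\begin{lemma}\label{L:exchange}
 Up to sign, the cubic of a reduced datum depends only on the parts $U_i$, on the matchings $M_i$, and on the signs of the vertices.
\end{lemma}

\begin{proof}
 Let us read the two strands of $U_1$ as words $u$ and $v$, going from $U_2$ to $U_3$. Let us cut them as $u = u'u''$ and $v = v'v''$, where the lengths of $u'$ and $v'$ have the same parity, and where empty words are allowed. The two edges we are cutting, which might be bridges, both belong to $N_3$ if this parity is even, and to $N_2$ if it is odd. We can therefore apply the Pl\"ucker relation to them. In one of the resulting data, $u'$ is joined to $v'$ and $u''$ is joined to $v''$. Then $U_1$ has no odd strand, and the cubic vanishes by Lemma~\ref{L:vanishing}. The other datum is reduced, with the same signs. This shows that the \textit{exchange}
 \[
  (u'u'', v'v'') \mapsto (u'v'', v'u'')
 \]
 changes $\sigma$ at most by a sign.

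 Exchanges with $u'$ and $v'$ empty, or with $u''$ and $v''$ empty, show that the way in which strands are attached to each other by bridges is irrelevant. Furthermore, two consecutive exchanges swap a subword of $u$ with a subword of $v$, provided their positions have the same parity, and so do their lengths. In particular, we can move two letters from the beginning of one strand to the beginning of the other, and so we can adjust lengths at will. We can also swap any two letters of the same sign lying in different strands. If $U_1$ has at least two negative vertices, let us choose lengths in such a way that both strands contain one. Then, in all cases, these swaps generate every sign-preserving permutation of $U_1$. The same argument applies to $U_2$ and $U_3$.
\end{proof}

We say a reduced datum is \textit{standard} if every $M_i$ consists of one positive edge $e_i$ and of neutral edges. We denote by $F$ the set of the $m-3$ neutral edges of $M_1M_2M_3$, with directions forgotten.

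\begin{lemma}\label{L:standard}
 The cubic of a thin datum is an integral combination of cubics of standard data.
\end{lemma}

\begin{proof}
 By Lemma~\ref{L:vanishing}, we can assume every $U_i$ has an odd strand. Since $U_i$ has even cardinality and meets at most four bridges, it has exactly two strands, both odd. If $U_i$ also contains a cycle, then we apply the Pl\"ucker relation to a bridge meeting $U_i$ and to an edge of the cycle belonging to the same matching. In both resulting data the cycle has become part of a strand, which is still odd. After finitely many steps, we reach reduced data. For these, each $U_i$ has two more positive than negative vertices, and we apply Lemma~\ref{L:neutral} to each $M_i$.
\end{proof}

Standard data have a convenient model. Let us consider the complete bipartite graph $K_{3,3}$, with edges $a_i \to b_j$. Inserting a \textit{bead} $\{c,d\}$ into an edge $a \to b$ means replacing this edge by
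\[
 a \to c \rightrightarrows d \to b.
\]
A \textit{beaded graph} is a graph $\Gamma$ on $L$ obtained by stringing a total of $m-3$ beads along the edges of $K_{3,3}$. Each of the six matchings of $K_{3,3}$ extends to a matching $M_\theta$ of $\Gamma$: along its own edges it uses all the single edges, and from each remaining bead it takes one of the two parallel edges. Equation~\eqref{E:segre} now defines an element $\varsigma(\Gamma) \in B_3$. Since $(a,c,d,b)$ is an even permutation of $(a,b,c,d)$, we still have $\varepsilon(M_\theta) = \varepsilon(M_{\mathrm{id}}) \sgn \theta$, and thus
\begin{equation}\label{E:non_zero}
 \varphi(\varsigma(\Gamma)) \neq 0.
\end{equation}

Suppose the three edges $e_i = a_ib_i$ carry no beads. Let us cut each of the other six edges of $K_{3,3}$ at one of the single edges into which it is subdivided, and let $U_i$ be the vertex set of the component containing $e_i$. The extension of the transposition fixing $i$ has no edge leaving $U_i$, so it has the form $M_iN_i$. This defines a thin Segre datum, in which $M_i$ consists of $e_i$ and of one edge from each bead in $U_i$. The two strands of $U_i$ pass through $a_i$ and $b_i$, which are positive, and the negative vertex of each bead in $U_i$ is the one closer to $e_i$. Hence the datum is standard, and $F$ is the set of beads. Furthermore, $M_1M_2M_3 = M_{\mathrm{id}}$, while $N_1N_2N_3$ is the union of the other two even matchings. Therefore
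\begin{equation}\label{E:model}
 \sigma = - \varsigma(\Gamma).
\end{equation}

\begin{lemma}\label{L:beads}
 For every set $F$ of $m-3$ disjoint edges, there exists $s_F \in B_3 \cap \ker \pi$ with $\varphi(s_F) = 1$ such that $\sigma = \pm s_F$ for every standard datum whose neutral edges are $F$.
\end{lemma}

\begin{proof}
 By Lemma~\ref{L:exchange}, the cubic of a standard datum is determined up to sign by $e_1,e_2,e_3$, by $F$, and by the \textit{state} of each edge of $F$, meaning the part which contains it together with its negative endpoint. All choices are realized by beaded graphs: a bead belonging to $U_i$ can be placed on any of the four edges adjacent to $e_i$, with its negative vertex facing $e_i$. In particular, $\varphi(\sigma) \neq 0$ by equations~\eqref{E:non_zero} and \eqref{E:model}.

 Suppose $\{c,d\} \in F$ has state $(U_i,c)$, and let $j \neq i$. We place this bead on the edge $a_ib_j$, right next to the cut. Moving the cut across the bead leaves $\Gamma$ and all other states unchanged, while the state of $\{c,d\}$ becomes $(U_j,d)$. By equation~\eqref{E:model}, the cubic is the same. Iterating, we run through all six states
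 \[
  (U_1,c), \quad (U_2,d), \quad (U_3,c), \quad (U_1,d), \quad (U_2,c), \quad (U_3,d).
 \]
 Hence $\pm \sigma$ does not depend on states.

 Next, let us place all beads on the edge $a_1b_3$. Then equation~\eqref{E:model} applies both to the edges $a_1b_1, a_2b_2, a_3b_3$ and, after relabeling, to the edges $a_1b_2, a_2b_1, a_3b_3$. Relabeling only affects the sign of $\varsigma(\Gamma)$. Since we are free to permute the $e_i$, and to choose which endpoint of $e_i$ is called $a_i$, we can replace any two of the $e_i$ by any other matching of their four endpoints. Thus $\pm \sigma$ depends only on $F$, and we use $\varphi$ to fix the sign.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:cubic}]
 Thanks to Lemmas~\ref{L:standard} and \ref{L:beads}, the first claim will follow once we know that $s_F$ is independent of $F$. For $n = 6$ the set $F$ is empty, so let us suppose $n \geqs 8$.

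 We fix a set $F_0$ of $m-4$ disjoint edges, and a vertex $d$ not covered by $F_0$. For each of the other seven uncovered vertices $c$, we set $s_c := s_{F_0 \cup \{cd\}}$. Given three distinct such vertices $a$, $b$, and $c$, we choose a standard datum with $U_1 = \{a,b,c,d\}$, in which $d$ is negative, and in which the neutral edges of $M_2M_3$ are $F_0$. It stays standard for all three choices of the matching $M_1$, so the Pl\"ucker relation for $M_1$ reads $\pm s_a \pm s_b \pm s_c = 0$. Applying $\varphi$, we see that the three signs agree, that is,
 \[
  s_a + s_b + s_c = 0.
 \]
 Since this holds for every triple out of seven vertices, all the $s_c$ are equal, and $3s_c = 0$. Therefore, $s_F$ does not change when a vertex covered by $F$ is swapped with an uncovered one. Such swaps connect all the sets $F$, so $s := s_F$ is independent of $F$, and $3s = 0$.

 For the last claim, it is enough to consider $M = M_1K$ and $M' = M'_1K$, where $M_1$ and $M'_1$ are matchings of the same set $U_1$ of four vertices. As above, we complete $M_1$ and $M'_1$ to standard data which agree in every other respect, and we denote their cubics by $\sigma$ and $\sigma'$. Each term of equation~\eqref{E:sigma} has a factor of the form $Y_{M_1H}$, and $Y_{M_1H} Y_{M'_1K} = Y_{M'_1H} Y_{M_1K}$. Hence $\sigma Y_{M'} = \sigma' Y_M$, where both $\sigma$ and $\sigma'$ are equal to $\pm s$.
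\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

In this section we put the previous results together. In order to pass from $1^n$ to an arbitrary weight $\bw$ of sum $n$, we use the reduction of \cite{HMSV06,HMSV09}, which we reprove for the convenience of the reader. Let $\rho : L \to \{1,\ldots,r\}$ be the monotone map whose fibers have cardinalities $w_1,\ldots,w_r$. Identifying the points in each fiber defines graded homomorphisms $R \to R_\bw$ and $\Sym V \to \Sym V_\bw$, which we also denote by $\rho$.

\begin{lemma}\label{L:weights}
 We have $\rho(Q) \subset Q_\bw$ and $\rho(I) = I_\bw$.
\end{lemma}

\begin{proof}
 Let us consider relation~\eqref{E:simple}. If $\rho$ is injective on the four vertices of $\Delta$, then its image is a simple binomial relation or zero. Otherwise, either one of $\rho(X_\Delta)$ and $\rho(X_{\Delta'})$ vanishes, or they agree up to sign, and so the image is zero.

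 The map $\rho$ annihilates every graph with an edge inside a fiber, and it sends the other non-crossing $k$-regular graphs bijectively to the non-crossing graphs of multidegree $k\bw$. Hence $R \to R_\bw$ is surjective, and its kernel is spanned by the $X_\Gamma$ for which $\Gamma$ has an edge $ab$ inside a fiber. Given such a graph, let us choose $m$ positive and $m$ negative vertices in such a way that $ab$ is neutral. By Lemma~\ref{L:neutral}, $X_\Gamma$ is a combination of regular bipartite graphs containing $ab$. By K\"onig's theorem, each of them is a union of matchings, one of which contains $ab$. Thus the kernel of $R \to R_\bw$ is generated by its degree one part $E \subset V$.

 Now let $f \in I_\bw$, and let $\tilde{f} \in \Sym V$ be a preimage of $f$. The image of $\tilde{f}$ in $R$ lies in $E \cdot R$. After subtracting from $\tilde{f}$ an element of $E \cdot \Sym V$, which does not change $\rho(\tilde{f})$, we obtain $\tilde{f} \in I$.
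\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
 Let us begin with the weight $1^n$. By Propositions~\ref{P:toric} and \ref{P:cubic}, the ideal $I/Q = \ker \pi$ vanishes if $n \leqs 4$, and it is generated by $s$ if $n \geqs 6$. If $n \geqs 8$, then its part of degree $k \geqs 3$ is generated, as an abelian group, by the single element $s Y_M^{k-3}$, for any matching $M$. This element is annihilated by $3$, and it is non-zero because so is its image under $\varphi$. This proves statement~(3).

 Next, let $\varsigma$ be a Segre cubic. If $n = 6$, then its class in $B$ is $\pm s$ by equation~\eqref{E:model}. If $n \geqs 8$, then its class is a non-zero element of $(I/Q)_3 \cong \Z/3\Z$ by Lemma~\ref{L:phi}, so it is again $\pm s$. This proves statement~(2).

 Finally, suppose $\bw \neq 1^n$. If $n \leqs 4$, then Lemma~\ref{L:weights} directly gives $I_\bw = Q_\bw$. If $n \geqs 6$, we choose a Segre cubic $\varsigma$ whose vertices $a_1$ and $a_2$ lie in the same fiber of $\rho$. Swapping these vertices exchanges the two products in equation~\eqref{E:segre}, so $\rho(\varsigma) = 0$. Therefore $I_\bw = \rho(I) = \rho(Q) \subset Q_\bw$, which proves statement~(1).
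\end{proof}

\begin{remark}
 For $n \geqs 8$, the graded homomorphism $B \to R \times \F_3[t]$ which sends $Y_M$ to $(X_M,\varepsilon(M)t)$ is bijective in degrees $k \geqs 3$. Hence the projective scheme over $\Z$ defined by the quadratic relations is the disjoint union of $(\PP^1)^n /\!/ \SL_2$ and of one reduced point with residue field $\F_3$. The only role of the Segre cubic is to remove this point.
\end{remark}

\section{Simplest binomial relations}\label{S:simplest}

In this section we return to the weight $1^n$, and we compare simple and simplest binomial relations. The following statement corresponds to \cite[Proposition~9.2]{HMSV12a}, see also \cite{HMSV12b}. We include a proof in order to keep track of denominators.

\begin{lemma}\label{L:simplest}
 Over $\Z[1/2]$, every simple binomial relation is a linear combination of simplest ones.
\end{lemma}

\begin{proof}
 A non-zero simple binomial relation is the image in $\Sym^2 V$ of $(C - \overline{C}) \, \Theta$, where $C$ is a bicolored $4$-cycle, and $\Theta$ is a bicolored graph on the set $U$ of the remaining vertices. This image vanishes if $\Theta$ consists of doubled edges. It is then enough to show that, over $\Z[1/2]$, the group $V_U \otimes V_U$ is spanned by graphs consisting of doubled edges and of at most one $4$-cycle.

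 Equation~\eqref{E:merge} holds in $V_U \otimes V_U$. It shows that, modulo unions of shorter cycles, reversing a non-empty proper subword of even length of $v$ changes the sign of $(v)$. For subwords of length two, this means $(v)$ is alternating in its letters. On the other hand, reversing a subword of length four is an even permutation. Hence, if $v$ has length at least six, then $2 \cdot (v)$ is a combination of unions of shorter cycles. We are reduced to doubled edges and $4$-cycles.

 For a $4$-cycle $C'$, let us write $2C' = (C' + \overline{C'}) + (C' - \overline{C'})$. The tensor square of equation~\eqref{E:plucker} expresses the first summand in terms of doubled edges. For the second one, let us use primed coordinates for blue edges, and let us regard bicolored graphs as multilinear functions of the vectors $(x_a,y_a) \otimes (x'_a,y'_a)$. A doubled edge is then a unimodular symmetric bilinear form on $\Z^2 \otimes \Z^2$. Up to sign, $C' - \overline{C'}$ is the determinant of four such vectors, because both generate the rank one group of invariants which change sign when colors are exchanged. The product of two determinants is, up to sign, a Gram determinant, and thus a combination of doubled edges. This leaves at most one $4$-cycle.
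\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:simplest}]
 For $n \leqs 4$ there are no relations. For $n \geqs 8$, Theorem~\ref{T:main} gives $I = Q$ over $\Z[1/3]$, and we conclude using Lemma~\ref{L:simplest}.
\end{proof}

\begin{thebibliography}{HMSV12b}

\bibitem[DP76]{DP76}
 C. De Concini, C. Procesi,
 \textit{A Characteristic Free Approach to Invariant Theory},
 Adv. Math. \textbf{21} (1976), 330--354.

\bibitem[HH12]{HH12}
 M. Hering, B. Howard,
 \textit{The Ring of Evenly Weighted Points on the Line},
 \texttt{arXiv:1211.3941}.

\bibitem[HMSV06]{HMSV06}
 B. Howard, J. Millson, A. Snowden, R. Vakil,
 \textit{The Moduli Space of $n$ Points on the Line Is Cut Out by Simple Quadrics When $n$ Is Not Six},
 \texttt{arXiv:math/0607372}.

\bibitem[HMSV08]{HMSV08}
 B. Howard, J. Millson, A. Snowden, R. Vakil,
 \textit{The Ring of Projective Invariants of Eight Points on the Line via Representation Theory},
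 \texttt{arXiv:0809.1233}.

\bibitem[HMSV09]{HMSV09}
 B. Howard, J. Millson, A. Snowden, R. Vakil,
 \textit{The Equations for the Moduli Space of $n$ Points on the Line},
 Duke Math. J. \textbf{146} (2009), no. 2, 175--226.

\bibitem[HMSV12a]{HMSV12a}
 B. Howard, J. Millson, A. Snowden, R. Vakil,
 \textit{The Ideal of Relations for the Ring of Invariants of $n$ Points on the Line},
 J. Eur. Math. Soc. \textbf{14} (2012), 1--60; \texttt{arXiv:0909.3230}.

\bibitem[HMSV12b]{HMSV12b}
 B. Howard, J. Millson, A. Snowden, R. Vakil,
 \textit{The Ideal of Relations for the Ring of Invariants of $n$ Points on the Line: Integrality Results},
 Comm. Algebra \textbf{40} (2012); \texttt{arXiv:0909.3242}.

\bibitem[K94]{K94}
 A. B. Kempe,
 \textit{On Regular Difference Terms},
 Proc. London Math. Soc. \textbf{25} (1894), 343--359.

\bibitem[M08]{M08}
 C. Manon,
 \textit{Presentations of Semigroup Algebras of Weighted Trees},
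 \texttt{arXiv:0808.1320}.

\bibitem[SS04]{SS04}
 D. Speyer, B. Sturmfels,
 \textit{The Tropical Grassmannian},
 Adv. Geom. \textbf{4} (2004), 389--411.

\end{thebibliography}

\end{document}
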